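\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\begin{document}

\title[Equivalence for state dependent equations]{The equivalence of weak and viscosity solutions for state dependent quasilinear equations}
\author{Claude}
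\date{Autonomous unpublished manuscript}

\keywords{Quasilinear equations, $p$-Laplace equation, weak solutions, viscosity solutions}
\subjclass[2020]{35J62, 35J92, 35D40, 35D30}

\begin{abstract}
We prove that bounded viscosity supersolutions of $-\diver A(x,u,Du)=f(x,u,Du)$ are weak supersolutions whenever $A$ is a monotone $C^1$ vector field, possibly singular at $Du=0$, and the data have natural growth. The field may be arbitrarily degenerate, and for Lipschitz supersolutions no growth condition is needed. This covers the state dependent case left open by Julin and Juutinen. For $C^2$ fields $A(x,\xi)$ with the ellipticity of the $p$-Laplacian we also find the exact admissible growth of $D_xA$. The two notions coincide if $\abs{D_xA}\le C(1+\abs\xi)^m$ with $m=\max\{p,n(p-1)/(n-1)\}$, while for every larger $m$ a continuous viscosity solution can fail to be a weak solution.
\end{abstract}
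\maketitle

\section{Introduction}

The quasilinear equation
\begin{equation}\label{eq}
-\diver A(x,u,Du)=f(x,u,Du),
\end{equation}
where $A(x,z,\xi)$ is monotone in $\xi$, has the $p$-Laplace equation, with $A=\abs\xi^{p-2}\xi$, as its model. It can be read in two ways. Integration by parts leads to weak solutions, whereas expanding the divergence and touching the graph of $u$ by smooth functions leads to viscosity solutions. One would like to use the tools of both theories on the same function, and so one needs to know when the two notions agree.

For linear equations with $C^{1,1}$ leading coefficients this was studied by Ishii \cite{i}. The $p$-Laplace equation was treated by Juutinen, Lindqvist and Manfredi \cite{jlm} by means of a comparison principle. Julin and Juutinen \cite{jj} then gave a direct proof, based on inf-convolutions, that bounded viscosity supersolutions of $-\Delta_pu=f(x)$ are weak supersolutions. Their argument depends on translation invariance, and they left open the case of general equations $-\diver A(x,Du)=0$.

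The later results that we know of concern either translation invariant operators or particular models. Katzourakis \cite{k} considered fields $A=DF(\xi)$ with $F$ convex. Medina and Ochoa \cite{mo} treated $-\Delta_pu=f(x,u,Du)$ with $f$ non-increasing in $u$ and of growth $p-1$ in the gradient. Homogeneous equations with a variable exponent were handled in \cite{jlp}, \cite{si}, and the homogeneous double phase equation in \cite{fz}. For their non-homogeneous versions, \cite{mo2} and \cite{frz} show that locally Lipschitz viscosity supersolutions are weak supersolutions. These proofs use the explicit form of the operator and its ellipticity away from $\xi=0$.

In this paper we treat \eqref{eq} in general. Let $A$ be monotone and of class $C^1$, apart from a possible singularity at $\xi=0$ like that of the $p$-Laplacian with $p<2$, and let $f$ be continuous. Suppose that, locally in $(x,z)$,
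\begin{equation}\label{natural}
\begin{gathered}
A\cdot\xi\ge\Lambda^{-1}\abs\xi^p-\Lambda,\qquad \abs A+\abs{D_zA}\le\Lambda(1+\abs\xi)^{p-1},\\
\abs{D_xA}+\abs f\le\Lambda(1+\abs\xi)^p .
\end{gathered}
\end{equation}
Theorem \ref{main} states that every locally bounded viscosity supersolution is then a weak supersolution. No lower bound on $D_\xi A$, no mixed derivatives and no monotonicity in $u$ are assumed. The power $(1+\abs\xi)^p$ may be replaced by a generalized Orlicz function, so that variable exponent and double phase operators are included. The converse holds, for instance, if $A$ is strictly monotone. For Lipschitz supersolutions, \eqref{natural} can be dropped altogether (Theorem \ref{lip}). For all $C^1$ fields in the class of Heinonen, Kilpel\"ainen and Martio \cite{hkm}, viscosity supersolutions and $A$-superharmonic functions are the same (Theorem \ref{super}).

Since $x$-derivatives of $A$ play no role in the weak formulation, one might expect the bound on $D_xA$ to be superfluous. It is not. Consider $-\diver A(x,Du)=0$ in dimension $n\ge2$, where $A$ is $C^2$ for $\xi\ne0$, has the ellipticity of the $p$-Laplacian, and satisfies $\abs{D_xA}\le\Lambda\abs\xi^m$ for large $\xi$. Theorems \ref{sharp} and \ref{counter} show that the equivalence holds for all such fields if and only if
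\begin{equation}\label{mstar}
m\le m_*:=\max\Big\{p,\ \frac{n(p-1)}{n-1}\Big\}.
\end{equation}
In particular, the exponent of $D_xA$ in \eqref{natural} is optimal for $1<p\le n$. For $p>n$, the range $p<m\le m_*$ is reached only in the elliptic class just described. We do not know whether it can be reached for merely monotone fields.

Our starting point is the inf-convolution $u_\eps$ of \cite{jj}. It satisfies the viscosity inequality with the coefficients evaluated at the minimizing point, which is a function of $x$ and $Du_\eps(x)$. We keep this shift inside the divergence. The shifted field need not be monotone, but it becomes so when we add a correction of order $\eps$, and the integration by parts of \cite{jj} then applies. The price is a defect on the right-hand side that does not vanish as $\eps\to0$. However, the correction can be chosen so that the defect is arbitrarily small near any prescribed value of $(x,u,Du)$. Once $Du_\eps$ is known to converge almost everywhere, this freedom removes the defect. The mechanism resembles the commutator lemma of DiPerna and Lions \cite{dl}.

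\tableofcontents

\section{Notions of solutions}\label{sec:notions}

Throughout, $\Omega\subset\R^n$ is a domain, $f$ is continuous in $\Omega\times\R\times\R^n$, and $A\colon\Omega\times\R\times\R^n\to\R^n$ has the following properties.
\begin{enumerate}
\item[(A1)] $A$, $D_xA$ and $D_zA$ are continuous, $A(x,z,0)=0$, and $A$ is $C^1$ where $\xi\neq0$.
\item[(A2)] $(A(x,z,\xi)-A(x,z,\xi'))\cdot(\xi-\xi')\ge0$.
\item[(A3)] For each compact $\mathcal K\subset\Omega\times\R$ there are $\alpha\in(0,1]$ and $C$ such that $\abs{D_\xi A}\le C\abs\xi^{\alpha-1}$ for $(x,z)\in\mathcal K$ and $0<\abs\xi\le1$.
\end{enumerate}
Every monotone $C^1$ field qualifies once $\diver A(x,u,0)$ is moved to the right-hand side.

A \emph{growth function} is a $C^1$ function $\Phi\colon\Omega\times[0,\infty)\to[1,\infty)$ such that, on each compact subset of $\Omega$,
\begin{equation}\label{Phi}
p\,\Phi\le(1+t)\,\partial_t\Phi\le P\,\Phi,\qquad\abs{D_x\Phi}\le C(1+t)\Phi
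\end{equation}
with constants $1<p\le P$ and $C$. The reader may think of $\Phi=(1+t)^p$. Other examples are $(1+t)^{p(x)}$ with $1<p(\cdot)\in C^1$, and $(1+t)^p+a(x)(1+t)^s$ with $0\le a\in C^1$ and $p\le s\le p+1$. The facts we need about $\Phi$ are collected in Appendix \ref{sec:growth}. Our growth conditions ask that for each compact $\mathcal K\subset\Omega\times\R$ there is $\Lambda$ such that, in $\mathcal K\times\R^n$ and with $\Phi=\Phi(x,\abs\xi)$,
\begin{gather}
A\cdot\xi\ge\Lambda^{-1}\Phi-\Lambda,\qquad(1+\abs\xi)(\abs A+\abs{D_zA})+\abs f\le\Lambda\Phi,\label{G1}\\
\abs{D_xA}\le\Lambda\Phi.\label{G2}
\end{gather}

\begin{definition}
Assume \eqref{G1}. A locally bounded function $u\in W^{1,1}_\loc(\Omega)$ with $\Phi(x,\abs{Du})\in L^1_\loc(\Omega)$ is a \emph{weak supersolution} of \eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega A(x,u,Du)\cdot D\psi\,dx\ge\int_\Omega f(x,u,Du)\,\psi\,dx
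\end{equation}
for all non-negative $\psi\in C_0^\infty(\Omega)$.
\end{definition}

Let $G$ be the matrix with entries $G_{ij}=\partial_{x_j}A_i+\xi_j\,\partial_zA_i$. It is continuous and vanishes at $\xi=0$. For smooth $u$ with $Du\ne0$, we have $\diver A(x,u,Du)=\tr G+\tr(D_\xi A\,D^2u)$. The semijets $J^{2,\pm}$ are as in \cite{cil}.

\begin{definition}\label{visc}
A lower semicontinuous function $u\colon\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is a \emph{viscosity supersolution} of \eqref{eq} if
\begin{enumerate}
\item[(a)] $-\tr G-\tr(D_\xi A\,X)\ge f$ at $(x,u(x),\xi)$ whenever $(\xi,X)\in J^{2,-}u(x)$ and $\xi\ne0$, and
\item[(b)] $f(x,u(x),0)\le0$ whenever $u$ equals a finite constant near $x$.
\end{enumerate}
\end{definition}

In either sense, $u$ is a \emph{subsolution} if $-u$ is a supersolution for the data $-A(x,-z,-\xi)$ and $-f(x,-z,-\xi)$, and a \emph{solution} if it is both a sub- and a supersolution.

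Definition \ref{visc} is due to Birindelli and Demengel \cite{bd}. It is implied by the standard definition when $A$ is $C^1$. It is also implied by the definition in \cite{jj}, as one sees by testing with $u(x_0)-\abs{x-x_0}^q$ for large $q$. Thus our results on viscosity supersolutions hold for those definitions too.

The relevant representative of a weak supersolution is the one satisfying
\begin{equation}\label{rep}
u(x)=\lim_{r\to0}\essinf_{B_r(x)}u\qquad\text{for every }x.
\end{equation}
We begin with the easy implication. It needs neither \eqref{G2} nor a comparison principle.

\begin{proposition}\label{easy}
Assume \eqref{G1}. Suppose either that $A$ is strictly monotone, or that $A$ is independent of $z$ and $f$ is independent of $\xi$. Then a weak supersolution satisfying \eqref{rep} is a viscosity supersolution. If $A$ is $C^1$, the inequality in \textup{(a)} holds for $\xi=0$ as well.
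\end{proposition}

\begin{proof}
Lower semicontinuity follows from \eqref{rep}, and (b) from \eqref{weak}. Suppose that (a) fails at $x_0$. Then there are a quadratic polynomial $\varphi$, a ball $B$ centered at $x_0$ and $c>0$ such that $\varphi(x_0)=u(x_0)$, $\varphi<u$ in $\overline B\setminus\{x_0\}$, and $\varphi_\delta=\varphi+\delta$ satisfies
\[
-\diver A(x,\varphi_\delta,D\varphi)\le f(x,\varphi_\delta,D\varphi)-3c\quad\text{in }B
\]
for all small $\delta>0$. For such $\delta$, the function $w=(\varphi_\delta-u)_+$ has compact support in $B$ and satisfies $w\le\delta$. By \eqref{rep} it is positive on a set of positive measure. By Lemma \ref{molli} we may test both inequalities with $w$. Put
\[
\mathcal M=(A(x,u,Du)-A(x,u,D\varphi))\cdot(Du-D\varphi)\ge0.
\]
On $\{w>0\}$ we have $\abs{A(x,u,D\varphi)-A(x,\varphi_\delta,D\varphi)}\le C_1w$ and, if $\delta$ is small, $\abs{f(x,u,D\varphi)-f(x,\varphi_\delta,D\varphi)}\le c$. Subtracting the two inequalities gives
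\[
\int_{\{w>0\}}(\mathcal M+2cw)\,dx\le\int_B Rw\,dx,
\]
where $R=C_1\abs{Du-D\varphi}+\abs{f(x,u,Du)-f(x,u,D\varphi)}$.

Under the second hypothesis we may take $C_1=0$, so $R=0$. Under the first, $R\le c+C\mathcal M$ with $C$ independent of $\delta$. Indeed, $R\le c$ when $\abs{Du-D\varphi}$ is small. When $\abs{Du}$ is large, \eqref{G1} gives $R\le C\Phi(x,\abs{Du})$ and $\mathcal M\ge\Phi(x,\abs{Du})/(2\Lambda)$. In the remaining compact range, $\mathcal M$ has a positive lower bound. As $w\le\delta$, in both cases we get $\int w\,dx\le0$ for small $\delta$, a contradiction.
\end{proof}

\begin{remark}
Some additional hypothesis is necessary here. If $A=(\abs\xi-1)_+^2\,\xi/\abs\xi$ and $f=1-4\abs\xi^2$, then $\abs x/2$ is a weak solution but not a viscosity supersolution.
\end{remark}

\section{The case of natural growth}\label{sec:natural}

Our main result is the following.

\begin{theorem}\label{main}
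Assume \eqref{G1} and \eqref{G2}. If $u$ is a locally bounded viscosity supersolution of \eqref{eq}, then $u$ is a weak supersolution and satisfies \eqref{rep}.
\end{theorem}

The statement is local, so we fix balls $U\Subset V\Subset\Omega$ and $M$ such that $\abs u\le M$ in $\overline V$. All structure constants refer to $\mathcal K=\overline V\times[-3M-2,3M+2]$. Fix $q>1+1/\alpha$, and set
\[
\beta=\frac1{q-1}<\alpha,\qquad h(\xi)=\abs\xi^{\beta-1}\xi .
\]
The matrix $Dh$ is symmetric, its eigenvalues lie between $\beta\abs\xi^{\beta-1}$ and $\abs\xi^{\beta-1}$, and $Dh\,\xi=\beta h$. As in \cite{jj}, we use the inf-convolution
\begin{equation}\label{infconv}
u_\eps(x)=\min_{y\in\overline V}\Big(u(y)+\frac{\abs{x-y}^q}{q\eps^{q-1}}\Big),\qquad x\in U,
\end{equation}
with $\eps$ small. Its properties are proved in Appendix \ref{sec:infconv}. In particular, if $Du_\eps(x)$ exists and $y$ is a minimizing point, then $(y,u(y),Du_\eps(x))$ is the image of $(x,u_\eps(x),Du_\eps(x))$ under
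\[
T_\eps(x,z,\xi)=\big(x-\eps h(\xi),\ z-\tfrac\eps q\abs\xi^{1+\beta},\ \xi\big).
\]
We consider this map on
\[
\mathcal D_\eps=\{(x,z,\xi):x\in U,\ \abs z<M+1,\ \eps\abs\xi^{1+\beta}<2Mq+1\}.
\]
There $\eps\abs h\le C\eps^{1/(1+\beta)}$ and $\eps\abs h(1+\abs\xi)\le C$. Hence $T_\eps(\mathcal D_\eps)\subset\mathcal K\times\R^n$ for small $\eps$, and Lemma \ref{phi}(ii) gives
\begin{equation}\label{compar}
C^{-1}\Phi(x,\abs\xi)\le\Phi(x-\eps h(\xi),\abs\xi)\le C\Phi(x,\abs\xi)\quad\text{in }\mathcal D_\eps .
\end{equation}
By the chain rule, for $\xi\ne0$,
\begin{equation}\label{chain}
D_\xi(A\circ T_\eps)=(D_\xi A-\eps\,G\,Dh)\circ T_\eps .
\end{equation}

The last term in \eqref{chain} may destroy monotonicity, and we now compensate for it. The ratio $\abs G/\Phi$ is bounded in $\mathcal K\times\R^n$ and tends uniformly to zero as $\xi\to0$. Thus $\abs G\le\rho(\abs\xi)\Phi$ for some bounded, increasing, concave function $\rho$, smooth in $(0,\infty)$, with $\rho(0)=\rho(0+)=0$. Let
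\[
\Gamma_0(x,\xi)=\kappa\,\rho(\abs\xi)\,\Phi(x,\abs\xi)\,h(\xi),\qquad
S_\eps=D_\xi\Gamma_0-\sym(G\,Dh)\circ T_\eps ,
\]
where $\sym$ denotes the symmetric part. We allow $\eps=0$ here. Since $0\le t\,\partial_t(\rho\Phi)\le(P+1)\rho\Phi$, the matrix $D_\xi\Gamma_0$ is symmetric, with eigenvalues between $\kappa\beta\rho\Phi\abs\xi^{\beta-1}$ and $\kappa(P+2)\rho\Phi\abs\xi^{\beta-1}$. In view of \eqref{compar}, we can fix $\kappa$, independently of $\eps$, so that
\begin{equation}\label{S}
\rho\,\Phi\,\abs\xi^{\beta-1}I\le S_\eps\le C\rho\,\Phi\,\abs\xi^{\beta-1}I\quad\text{in }\mathcal D_\eps\cap\{\xi\ne0\}.
\end{equation}

We shall need further freedom in the correction. Call a smooth vector field $W(x,z,\xi)$ \emph{admissible} if it has compact support in $\mathcal D_0\cap\{\xi\neq0\}$, the matrix $D_\xi W$ is symmetric, and $S_0+D_\xi W$ is positive definite on the support of $W$. The field $W=0$ is admissible. For admissible $W$ and small $\eps$ we have $S_\eps+D_\xi W\ge0$ in $\mathcal D_\eps\cap\{\xi\ne0\}$. Define the \emph{defect}
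\[
d_\eps^W=\beta^{-1}\abs\xi^{1-\beta}\tr(S_\eps+D_\xi W),
\]
with $d_\eps^W=0$ at $\xi=0$. By \eqref{S} it is continuous and $0\le d^W_\eps\le C\Phi$. Finally, with $\Gamma=\Gamma_0+W$, put
\[
A_\eps=A\circ T_\eps+\eps\Gamma,\qquad
f_\eps=f\circ T_\eps-d_\eps^W-\eps(\diver_x\Gamma+D_z\Gamma\cdot\xi).
\]
Then $A_\eps\to A$ and $f_\eps\to f-d_0^W$ locally uniformly in $\mathcal D_0$. Moreover, \eqref{Phi}, \eqref{G1}, \eqref{compar} and the inequalities $\Gamma_0\cdot\xi\ge0$ and $\eps\abs h(1+\abs\xi)\le C$ give
\begin{equation}\label{struct}
A_\eps\cdot\xi\ge C_0^{-1}\Phi-C_0,\qquad(1+\abs\xi)\abs{A_\eps}+\abs{f_\eps}\le C_0\Phi\quad\text{in }\mathcal D_\eps ,
\end{equation}
where $C_0$ may depend on $W$ but not on $\eps$.

\begin{lemma}\label{approx}
Let $W$ be admissible and $\eps$ small. Then $v=u_\eps$ satisfies
\begin{equation}\label{weakeps}
\int_U A_\eps(x,v,Dv)\cdot D\psi\,dx\ge\int_U f_\eps(x,v,Dv)\,\psi\,dx
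\end{equation}
for all Lipschitz functions $\psi\ge0$ with compact support in $U$.
\end{lemma}

\begin{proof}
By \eqref{chain},
\[
\sym D_\xi A_\eps=(\sym D_\xi A)\circ T_\eps+\eps(S_\eps+D_\xi W)\ge0,
\]
so $A_\eps$ is monotone in $\xi$. Let $x$ be a point where $v$ is twice differentiable, and write $\xi=Dv(x)$ and $X=D^2v(x)$. By Lemma \ref{infprop},
\begin{equation}\label{hess}
\eps X\le\beta^{-1}\abs\xi^{1-\beta}I,
\end{equation}
and $(\xi,X)\in J^{2,-}u(y)$ at the minimizing point $y$. If $\xi\ne0$, the formal expansion of the divergence at $x$ is
\[
\begin{split}
\diver A_\eps(x,v,Dv)={}&\tr(G\circ T_\eps)+\tr\big((D_\xi A\circ T_\eps)X\big)\\
&+\eps\tr\big((S_\eps+D_\xi W)X\big)+\eps(\diver_x\Gamma+D_z\Gamma\cdot\xi).
\end{split}
\]
The first line is at most $-f\circ T_\eps$ by Definition \ref{visc}(a). The next term is at most $d_\eps^W$ by \eqref{hess}. Hence
\begin{equation}\label{pointwise}
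-\diver A_\eps(x,v,Dv)\ge f_\eps(x,v,Dv)\quad\text{a.e.\ in }\{Dv\ne0\}.
\end{equation}
If $\xi=0$, then $y=x$, and $f_\eps(x,v(x),0)=f(x,u(x),0)\le0$ by Lemma \ref{flat}.

To integrate by parts we follow \cite{jj}. Constants may now depend on $\eps$. Let $F^\delta$ be the mollification of $A_\eps$ in $\xi$. It is $C^1$ and monotone. From $\abs{D_\xi A_\eps}\le C\abs\xi^{\beta-1}$ we get $\abs{D_\xi F^\delta}\le C\abs\xi^{\beta-1}$, uniformly in $\delta$. The mollifications $v_j$ of $v$ satisfy $D^2v_j\le CI$, and $(v_j,Dv_j,D^2v_j)\to(v,Dv,D^2v)$ a.e., see \cite[Chapter 6]{eg}. By monotonicity, $-\diver F^\delta(x,v_j,Dv_j)$ is bounded below on the support of $\psi$ for fixed $\delta$. Integration by parts for $v_j$ and Fatou's lemma therefore give
\[
\int_U F^\delta(x,v,Dv)\cdot D\psi\,dx\ge\int_U\big(-\diver F^\delta(x,v,Dv)\big)\psi\,dx ,
\]
where the divergence is expanded pointwise. By \eqref{hess}, this pointwise expression is bounded below uniformly in $\delta$. On $\{Dv\ne0\}$ it converges a.e.\ to the left-hand side of \eqref{pointwise}. On $\{Dv=0\}$ we have $D^2v\le0$, so it is at least $-\diver_xF^\delta(x,v,0)$, which tends to $0\ge f_\eps$. A second use of Fatou's lemma proves \eqref{weakeps}.
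\end{proof}

Without strict monotonicity, the usual energy argument does not give convergence of the gradients. We obtain it instead from a one-sided De Giorgi estimate.

\begin{lemma}\label{compact}
The functions $\Phi(x,\abs{Du_\eps})$ are bounded in $L^1_\loc(U)$. The function $u$ belongs to $W^{1,p}_\loc(U)$ and satisfies \eqref{rep} in $U$. Along any sequence $\eps\to0$, we have $Du_\eps\to Du$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
Take $W=0$ and $v=u_\eps$. Let $k\le M+1$ and $\eta\in C_0^\infty(U)$ with $0\le\eta\le1$. Test \eqref{weakeps} with $e^{-\lambda v}(k-v)_+\eta^P$, where $\lambda=C_0^2$. By \eqref{struct}, the term coming from the derivative of the exponential absorbs the right-hand side up to a bounded term, and we get
\[
\int_{\{v<k\}}\Phi(x,\abs{Dv})\eta^P\,dx\le C\int_{\{v<k\}}\Big(\eta^P+\frac{\Phi(x,\abs{Dv})}{1+\abs{Dv}}\,\eta^{P-1}(k-v)\abs{D\eta}\Big)dx .
\]
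Lemma \ref{phi}(iii), with $\theta$ a small multiple of $\eta$, yields
\begin{equation}\label{cacc}
\int_{\{v<k\}}\Phi(x,\abs{Dv})\eta^P\,dx\le C\int_{\{v<k\}\cap\{\eta>0\}}\Phi\big(x,(k-v)\abs{D\eta}\big)\,dx .
\end{equation}
The choice $k=M+1$ gives the $L^1_\loc$ bound. As $\Phi\ge(1+t)^p$, it follows that $u\in W^{1,p}_\loc(U)$.

We claim that there is $\nu>0$ with the following property. If $\overline B_r=\overline B_r(x_0)\subset U$, $r\le1$, $k\le M+1$ and $\abs{\{u\le k\}\cap B_r}<\nu r^n$, then
\begin{equation}\label{dg}
\max_{\overline B_{r/2}}(k-u)\le\omega:=r+\tfrac14\max_{\overline B_r}(k-u)_+ .
\end{equation}
Put $\tau=\omega/r\ge1$ and note that $r(1+\tau)\le C$. The continuous functions $u_\eps$ increase to $u$. Hence, for small $\eps$, we have $v\ge k-4\omega$ in $B_r$ and $\abs{\{v<k\}\cap B_r}<\nu r^n$. Let
\[
k_j=k-\omega+2^{-j}\omega,\qquad r_j=(1+2^{-j})\tfrac r2,\qquad a_j=\abs{\{v<k_j\}\cap B_{r_j}},
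\]
and let $r_j'=(r_j+r_{j+1})/2$ and $E_j=\{v<k_j\}\cap B_{r_j'}$. By \eqref{cacc} and Lemma \ref{phi}(i),(ii),
\[
\int_{E_j}\Phi(x,\abs{Dv})\,dx\le C2^{jP}\Phi(x_0,\tau)\,a_j .
\]
Lemma \ref{phi}(iv),(ii) then gives $\int_{E_j}\abs{Dv}\,dx\le C2^{jP}\tau a_j$. Let $w$ be the product of $(k_j-v)_+$ and a standard cut-off function between $B_{r_{j+1}}$ and $B_{r_j'}$. By the Sobolev inequality in $W^{1,1}$,
\[
2^{-j-1}\omega\,a_{j+1}\le\int w\,dx\le Ca_j^{1/n}\int\abs{Dw}\,dx\le C2^{jP}\tau\,a_j^{1+1/n}.
\]
Thus $r^{-n}a_{j+1}\le C2^{j(P+1)}(r^{-n}a_j)^{1+1/n}$, and $a_j\to0$ if $\nu$ is small enough. Hence $u\ge v\ge k-\omega$ in $\overline B_{r/2}$, which is \eqref{dg}.

Suppose that \eqref{rep} fails at $x_0$. By lower semicontinuity, the right-hand side of \eqref{rep} then exceeds some $k>u(x_0)$. So \eqref{dg} holds with this $k$ for all small $r$, and iteration gives $k-u(x_0)\le0$, a contradiction.

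Finally, let $x_0$ be a point of approximate differentiability of $u$. Almost every point is of this kind \cite[Chapter 6]{eg}. If $L$ exceeds the length of the approximate gradient at $x_0$, then \eqref{dg} applies with $k=u(x_0)-Lr$ for all small $r$. The function $\mathfrak m(r)=r^{-1}\max_{\overline B_r}(u(x_0)-u)$ therefore satisfies
\[
\mathfrak m(r/2)\le2(L+1)+\tfrac12\mathfrak m(r)
\]
for small $r$, and so it is bounded. Hence $u(y)\ge u(x_0)-C(x_0)\abs{y-x_0}$ in $\overline V$, and Lemma \ref{gradconv} gives the convergence of the gradients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compact} and Fatou's lemma, $\Phi(x,\abs{Du})\in L^1_\loc(U)$. Fix an admissible $W$, a non-negative $\psi\in C^\infty_0(U)$ and a smooth function $w$. In the spirit of \cite{bmp}, we test \eqref{weakeps} with $\psi e^{\lambda(w-u_\eps)}$, where $\lambda=C_0^2$:
\[
\int_U e^{\lambda(w-u_\eps)}A_\eps\cdot(D\psi+\lambda\psi Dw)\,dx\ge\int_U e^{\lambda(w-u_\eps)}(f_\eps+\lambda A_\eps\cdot Du_\eps)\,\psi\,dx .
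\]
Here $A_\eps$ and $f_\eps$ are evaluated at $(x,u_\eps,Du_\eps)$. Both integrands converge a.e.\ along a sequence $\eps\to0$. The left one is equi-integrable, because $\abs{A_\eps}\le C_0\Phi/(1+\abs{Du_\eps})$ and $\Phi(x,\abs{Du_\eps})$ is bounded in $L^1_\loc$. The right one is bounded below by \eqref{struct}. Hence
\[
\int_U e^{\lambda(w-u)}A\cdot\big(D\psi+\lambda\psi(Dw-Du)\big)\,dx\ge\int_U e^{\lambda(w-u)}(f-d_0^W)\,\psi\,dx ,
\]
with $A$, $f$ and $d_0^W$ evaluated at $(x,u,Du)$. Now let $w$ run through the mollifications of $u$. By Lemma \ref{molli}, we obtain
\begin{equation}\label{defect}
\mathcal T:=-\diver A(x,u,Du)-f(x,u,Du)\ge-d_0^W(x,u,Du)
\end{equation}
in the sense of distributions in $U$. The right-hand side is locally integrable. Therefore $\mathcal T$ is a Radon measure with non-negative singular part, and for each admissible $W$ its density $g$ satisfies $g\ge-d_0^W(x,u,Du)$ a.e.

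It remains to remove the defect. We claim that for each point $(x_0,z_0,\xi_0)\in\mathcal D_0$ there are admissible fields $W$ for which $d_0^W(x_0,z_0,\xi_0)$ is arbitrarily small. If $\xi_0=0$, take $W=0$. Otherwise, let $S=S_0(x_0,z_0,\xi_0)$, which is positive definite, and let $0<\theta<1$. Put
\[
W=-(1-\theta)\,\zeta(x,z)\,\chi\big(S(\xi-\xi_0)\cdot(\xi-\xi_0)\big)\,S(\xi-\xi_0).
\]
Here $\zeta$ and $\chi$ are cut-off functions with values in $[0,1]$, equal to one near $(x_0,z_0)$ and $0$ respectively, and $\chi'\le0$ on $[0,\infty)$. Then $D_\xi W$ is symmetric and $D_\xi W\ge-(1-\theta)S$. If the supports are small enough, then $S_0>(1-\theta)S$ on the support of $W$, so $W$ is admissible. At the given point $S_0+D_\xi W=\theta S$, and the claim follows.

Fix $\delta>0$. The open sets $\{d_0^W<\delta\}$ cover $\mathcal D_0$, and hence so do countably many of them. Thus $g\ge-\delta$ a.e. It follows that $\mathcal T\ge0$, which is \eqref{weak}.
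\end{proof}

For Lipschitz functions, monotonicity alone suffices. The next theorem applies, for example, to equations of mean curvature type with variable coefficients, and to $A=a(x)\xi$ with any non-negative matrix $a\in C^1$.

\begin{theorem}\label{lip}
Assume only \textup{(A1)--(A3)}. Then every locally Lipschitz viscosity supersolution of \eqref{eq} satisfies \eqref{weak}.
\end{theorem}

\begin{proof}
Let $u$ be $L$-Lipschitz in a ball $V\Subset\Omega$. Choose a function $\pi\in C_0^\infty(\R)$ that equals the identity near $u(\overline V)$. Choose smooth monotone functions $\chi$ and $\omega$ such that $\chi$ falls from $1$ to $0$ on $[L+2,L+3]$ and $\omega$ rises from $0$ to $1$ on $[L+1,L+2]$. Put
\[
\tilde A=\chi(\abs\xi)A(x,\pi(z),\xi)+\kappa\,\omega(\abs\xi)\xi,\qquad\tilde f=\chi(\abs\xi)f(x,\pi(z),\xi).
\]
For large $\kappa$ the field $\tilde A$ is monotone, and \eqref{G1} and \eqref{G2} hold in $V$ with $\Phi=(1+t)^2$. All semijets of $u$ in $V$ have $\abs\xi\le L$, where the equation is unchanged. Now apply Theorem \ref{main}.
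\end{proof}

Unbounded supersolutions are best described in terms of potential theory. Suppose that $A=A(x,\xi)$ is strictly monotone and
\begin{equation}\label{hkm}
A\cdot\xi\ge\Lambda^{-1}\abs\xi^p,\qquad\abs A\le\Lambda\abs\xi^{p-1},\qquad A(x,t\xi)=\abs t^{p-2}tA(x,\xi)\quad(t\ne0).
\end{equation}
A lower semicontinuous function $u\colon\Omega\to(-\infty,\infty]$, $u\not\equiv\infty$, is \emph{$A$-superharmonic} if it obeys the comparison principle with respect to continuous weak solutions of $\diver A(x,Dg)=0$.

\begin{theorem}\label{super}
Let $A(x,\xi)$ be strictly monotone, satisfy \eqref{hkm}, and be $C^1$ for $\xi\neq0$. Then $u$ is a viscosity supersolution of $-\diver A(x,Du)=0$ if and only if it is $A$-superharmonic.
\end{theorem}

\begin{proof}
By homogeneity, (A1)--(A3), \eqref{G1} and \eqref{G2} hold with $\Phi=(1+t)^p$. A function $u\not\equiv\infty$ has either of the two properties if and only if all the truncations $\min(u,k)$ have it. So we may assume that $u$ is locally bounded. Such a function is $A$-superharmonic if and only if it is a weak supersolution satisfying \eqref{rep}, see \cite[Chapter 7]{hkm}. Theorem \ref{main} and Proposition \ref{easy} finish the proof.
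\end{proof}

\section{Faster growth in the case $p>n$}\label{sec:faster}

In this section and the next, $n\ge2$, $1<p<\infty$, and the equation is
\begin{equation}\label{hom}
-\diver A(x,Du)=0 .
\end{equation}
We assume that $A$ is continuous, that $A(x,0)=0$, and that for $\xi\ne0$ the field is $C^2$ and satisfies
\begin{gather}
D_\xi A\,\eta\cdot\eta\ge\Lambda^{-1}\abs\xi^{p-2}\abs\eta^2,\qquad\abs{D_\xi A}\le\Lambda\abs\xi^{p-2},\label{E1}\\
\abs{D_xD_\xi A}\le\Lambda\abs\xi^{p-2}\ \text{ if }\abs\xi\le1,\qquad\abs{D_xA}\le\Lambda\abs\xi^m\ \text{ if }\abs\xi\ge1.\label{E2}
\end{gather}
Then $\abs{D_xA}\le C\abs\xi^{p-1}$ for $\abs\xi\le1$. Conditions (A1)--(A3) hold, and so does \eqref{G1} with $\Phi=(1+t)^p$. Recall the exponent $m_*$ from \eqref{mstar}.

\begin{theorem}\label{sharp}
Assume \eqref{E1} and \eqref{E2} with $m\le m_*$. Then a locally bounded function is a viscosity supersolution of \eqref{hom} if and only if it is a weak supersolution satisfying \eqref{rep}.
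\end{theorem}

One implication is Proposition \ref{easy}. For $p\le n$ we have $m_*=p$, and the other implication is Theorem \ref{main}. So let $p>n$ and, without loss of generality, $m=m_*$. Here we return to the comparison strategy of \cite{jlm}.

As $p>2$, the field $A$ is $C^1$, and
\begin{equation}\label{strong}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge c\abs{\xi-\xi'}^p .
\end{equation}
We use the basic theory for fields satisfying \eqref{E1}: solvability of the Dirichlet and obstacle problems, the comparison principle, Caccioppoli's inequality and Harnack's inequality \cite{mz}, \cite{se}. We also use the following result \cite{db}, \cite{t}.
\begin{enumerate}
\item[(R)] If, in addition to \eqref{E1}, $\abs{D_xA}\le\Lambda\abs\xi^{p-1}$ for all $\xi$, then bounded weak solutions $g$ of $-\diver A(x,Dg)=b$, with $b$ bounded, have locally H\"older continuous gradients. The interior estimates depend only on $n$, $p$, $\Lambda$, $\sup\abs g$ and $\sup\abs b$.
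\end{enumerate}

The first lemma does not involve $D_xA$. Its proof combines hole filling with a comparison between a subsolution and its Riesz measure, an idea found in \cite{el}. See \cite{ba} for related H\"older estimates.

\begin{lemma}\label{holder}
Let $p>n$ and assume \eqref{E1}. There are $\gamma>\frac{p-n}{p-1}$ and $C$, depending only on $n$, $p$ and $\Lambda$, such that every weak solution $g$ of \eqref{hom} in $B_R$ satisfies
\[
\osc_{B_r}g\le C(r/R)^\gamma\osc_{B_R}g\qquad\text{for }r\le R .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ vanishes at the center, and by symmetry it suffices to estimate $M(r)=\max_{\overline B_r}g_+$. Since $g_+$ is a subsolution, $\mu=\diver A(x,Dg_+)$ is a non-negative measure. Let $3r<R$. Caccioppoli's inequality gives
\begin{equation}\label{mu1}
\mu(\overline B_r)\le Cr^{n-p}M(2r)^{p-1}.
\end{equation}
Let $\bar g$ be the weak solution in the annulus $D=B_{3r}\setminus\overline B_r$ with $w=\bar g-g_+\in W_0^{1,p}(D)$. Then $w\ge0$. By Morrey's inequality and \eqref{strong},
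\[
r^{n-p}(\max w)^p\le C\int_D\abs{Dw}^p\,dx\le C\int_Dw\,d\mu\le C\mu(D)\max w .
\]
By the maximum principle, $M(2r)$ is attained on $\partial B_{2r}$, and $g(x_0)\le0$ at some $x_0\in\partial B_{2r}$. This sphere is connected, so Harnack's inequality gives $M(2r)\le C\bar g(x_0)=Cw(x_0)$. Thus
\begin{equation}\label{mu2}
M(2r)^{p-1}\le Cr^{p-n}\mu(B_{3r}\setminus\overline B_r).
\end{equation}
From \eqref{mu1} and \eqref{mu2} we get $\mu(\overline B_r)\le3^{-\sigma}\mu(\overline B_{3r})$ for some $\sigma>0$. Iterating, and using \eqref{mu1} and \eqref{mu2} once more, we obtain the claim with $\gamma=(p-n+\sigma)/(p-1)$.
\end{proof}

\begin{lemma}\label{smoothsub}
Let $g$ be a weak solution of \eqref{hom} in a neighborhood of $\overline{D}$, where $D\Subset\Omega$ is open. Then $g$ is the uniform limit on $\overline D$ of functions $\tilde g$, each of which is, near $\overline D$, a $C^1$ weak solution of $-\diver A(x,D\tilde g)=-\delta$ for some constant $\delta>0$.
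\end{lemma}

\begin{proof}
For a field $F$ satisfying \eqref{E1} and for $k\ge1$, put
\[
F^{[k]}=\chi_kF+(1-\chi_k)\abs\xi^{p-2}\xi,\qquad\chi_k=\chi\big(\theta\log(\abs\xi/k)\big),
\]
where $\chi$ is smooth and falls from $1$ to $0$ on $[0,1]$. We have $\abs{D\chi_k}\le C\theta/\abs\xi$. So if $\theta=\theta(n,p,\Lambda)$ is small, $F^{[k]}$ satisfies \eqref{E1} with a constant independent of $k$. Moreover, $F^{[k]}=F$ for $\abs\xi\le k$, $\abs{D_xF^{[k]}}\le\abs{D_xF}$, and $D_xF^{[k]}=0$ for $\abs\xi\ge ke^{1/\theta}$. In particular, (R) applies to $A^{[k]}$, with constants depending on $k$.

Take open sets $D\Subset D_1\Subset D_2\Subset\Omega$ such that $g\in W^{1,p}(D_2)$ is a solution in $D_2$. Let $g_k$ solve $\diver A^{[k]}(x,Dg_k)=0$ with $g_k-g\in W_0^{1,p}(D_2)$. By \eqref{strong},
\[
\norm{Dg_k-Dg}_{L^p}^{p-1}\le C\norm{A^{[k]}(x,Dg)-A(x,Dg)}_{L^{p'}}\to0 ,
\]
so $g_k\to g$ uniformly. Each $g_k$ is $C^1$ in $D_2$.

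We claim that $\abs{Dg_k}\dist(\cdot,\partial D_1)$ is bounded in $D_1$, uniformly in $k$. Let this function attain its maximum at $x_0$, and put $L=\abs{Dg_k(x_0)}$. We may assume that $L\ge1$ and $L\dist(x_0,\partial D_1)\ge2$. Let $r=L^{-(p-1)/(n-1)}$. As $r\le1/L$, we have $B_r(x_0)\subset D_1$ and $\abs{Dg_k}\le2L$ in this ball. The function
\[
\hat g(x)=\frac{g_k(x_0+rx)-g_k(x_0)}{Lr}
\]
solves in $B_1$ the equation with the field $F(x,\xi)=L^{1-p}A^{[k]}(x_0+rx,L\xi)$. This field satisfies \eqref{E1}. Since $rL^{m_*-p+1}=1$, it also satisfies $\abs{D_xF}\le C(\abs\xi^{p-1}+\abs\xi^{m_*})$. Because $\abs{D\hat g}\le2$, we may replace $F$ by $F^{[2]}$, to which (R) applies with constants independent of $k$ and $L$. As $\abs{D\hat g(0)}=1$, it follows that $\osc_{B_1}\hat g\ge c>0$. By Lemma \ref{holder},
\[
c\,r^{\frac{p-n}{p-1}}=cLr\le\osc_{B_r(x_0)}g_k\le Cr^\gamma ,
\]
with $C$ independent of $k$. Hence $r$ is bounded below and $L$ is bounded above, which proves the claim.

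For large $k$ we thus have $\abs{Dg_k}<k$ on a compact neighborhood of $\overline D$. Fix such a $k$, and solve $-\diver A^{[k]}(x,D\tilde g)=-\delta$ with $\tilde g-g\in W_0^{1,p}(D_2)$. As $\delta\to0$, these solutions tend to $g_k$ uniformly by \eqref{strong}, and in $C^1_\loc$ by (R). So for small $\delta$ they solve the required equation near $\overline D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $u$ be a locally bounded viscosity supersolution. We first prove a comparison principle: if $D_0\Subset\Omega$ is open, $g\in C(\overline{D_0})$ is a weak solution in $D_0$, and $g\le u$ on $\partial D_0$, then $g\le u$ in $D_0$.

If this fails, there is an open set $D\Subset D_0$ such that $\max_{\overline D}(g-u)>\max_{\partial D}(g-u)$. The same inequality holds for one of the functions $\tilde g$ of Lemma \ref{smoothsub}. By Proposition \ref{easy}, $\tilde g$ is a viscosity subsolution of its equation, also for jets with $\xi=0$. Let $(x,y)$ maximize
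\[
\tilde g(x)-u(y)-\frac{\abs{x-y}^2}{2\eps}
\]
over $\overline D\times\overline D$. For small $\eps$ both points lie in $D$. Hence $\xi=(x-y)/\eps=D\tilde g(x)$ is bounded and $\abs{x-y}\le C\eps$. By \cite[Theorem 3.2]{cil}, there are $(\xi,X)\in\overline J^{2,+}\tilde g(x)$ and $(\xi,Y)\in\overline J^{2,-}u(y)$ such that
\[
X\eta\cdot\eta-Y\eta'\cdot\eta'\le\tfrac3\eps\abs{\eta-\eta'}^2\qquad\text{for all }\eta,\eta'\in\R^n .
\]
We have $\xi\ne0$, for otherwise the inequality for $\tilde g$ would read $0\le-\delta$. Let $a=\sym D_\xi A$. By \eqref{E1}, \eqref{E2} and the boundedness of $\xi$,
\[
\abs{a^{1/2}(x,\xi)-a^{1/2}(y,\xi)}\le C\abs\xi^{(2-p)/2}\abs{a(x,\xi)-a(y,\xi)}\le C\abs{x-y}.
\]
Subtracting the two viscosity inequalities, we find
\[
\begin{split}
\delta&\le\tr(a(x,\xi)X)-\tr(a(y,\xi)Y)+\diver_xA(x,\xi)-\diver_xA(y,\xi)\\
&\le C\eps^{-1}\abs{x-y}^2+o(1).
\end{split}
\]
This is absurd for small $\eps$, and the comparison principle follows.

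The rest is the classical obstacle argument. Let $B\Subset\Omega$ be a ball, and let $\psi_j$ be Lipschitz functions increasing to $u$ on $\overline B$. Let $w_j$ solve the obstacle problem in $B$ with obstacle and boundary values $\psi_j$. Then $w_j$ is a weak supersolution, is continuous on $\overline B$, and is a weak solution in $\{w_j>\psi_j\}$. By the comparison principle, $\psi_j\le w_j\le u$. Caccioppoli's inequality bounds $w_j$ in $W^{1,p}_\loc(B)$. As $p>n$, we conclude that $w_j\to u$ locally uniformly and weakly in $W^{1,p}_\loc(B)$. In particular $u$ is continuous, so \eqref{rep} holds. Testing the inequality for $w_j$ with $\eta(u-w_j)$, where $\eta$ is a cut-off function, and using \eqref{strong}, we get $Dw_j\to Du$ in $L^p_\loc(B)$. Hence $u$ is a weak supersolution.
\end{proof}

\section{A counterexample for $m>m_*$}\label{sec:counter}

\begin{theorem}\label{counter}
Let $n\ge2$, $1<p<\infty$, $m>m_*$ and $\Omega=(-1,1)^n$. There are a field $A$ satisfying \eqref{E1} and \eqref{E2}, and a function $u\in C(\overline\Omega)\cap W^{1,p}(\Omega)$, such that $u$ is a viscosity solution of \eqref{hom} but not a weak supersolution. Moreover, $A-\abs\xi^{p-2}\xi$ is of class $C^\infty$ and $D_\xi A$ is symmetric.
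\end{theorem}

The function $u$ will be a classical solution outside a Cantor set, on which no test function can touch it and the flux has a source. The construction is modelled on the non-removable Cantor sets of quasiregular mappings, see \cite{as}. Fractal sets are used in a related way in \cite{bds} to produce Lavrentiev gaps.

\begin{proof}
Since $m>m_*$, we can choose $\gamma\in(0,1)$ such that
\[
d:=n-p+\gamma(p-1)>0\qquad\text{and}\qquad p-1+\frac1{1-\gamma}\le m .
\]
Note that $d<n-1$. For small $s>0$, put
\[
a=s^\gamma\le\tfrac14,\qquad b=s^{d/(n-1)},\qquad\mu=a/s,\qquad N=\lceil s^{-d}\rceil\le2s^{-d}.
\]
Then $a,b>s$, $(b/s)^{n-1}=\mu^{p-1}$ and $Ns^n\mu^p\le2a<1$.

Let $Q=[-1,1]^n$. Since $Nab^{n-1}\le2a$, we can fix $s$ so small that $\frac12Q$ contains $N$ pairwise disjoint boxes $R_i=x_i+[-a,a]\times[-b,b]^{n-1}$. Put $\Psi_i(x)=x_i+sx$. For a word $I=i_1\dots i_k$ of length $\abs I=k\ge0$, let $\Psi_I=\Psi_{i_1}\circ\dots\circ\Psi_{i_k}$ and $Q_I=\Psi_I(Q)$. The Cantor set is $K=\bigcap_k\bigcup_{\abs I=k}Q_I$. It has measure zero. Write $\delta=\dist(\cdot,K)$ and $t=\delta^{\gamma-1}$.

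\emph{The function.} Take a smooth vector field, compactly supported in $\Omega$, that near each $R_i$ equals
\[
\operatorname{diag}\big(\log\tfrac as,\log\tfrac bs,\dots,\log\tfrac bs\big)(x-x_i).
\]
Its time-one flow $\Theta$ is a diffeomorphism that maps each $Q_i$ affinely onto $R_i$. Let $\phi$ be the first component of $\Theta$, and let $Y$ be the first row of the cofactor matrix of $D\Theta$. Then
\[
\diver Y=0,\qquad Y\cdot D\phi=\det D\Theta>0 .
\]
Let $\phi_0(x)=x\cdot e_1$. The functions $\phi-\phi_0$ and $Y-e_1$ have compact support in $\Omega$. On each $Q_i$ we have $D\phi=\mu e_1$ and $Y=\mu^{p-1}e_1$. Summing over all words, define
\[
u=\phi_0+\sum_Ia^{\abs I}(\phi-\phi_0)\circ\Psi_I^{-1},\qquad
\sigma=e_1+\sum_I\mu^{(p-1)\abs I}(Y-e_1)\circ\Psi_I^{-1}.
\]
Terms of the same length have disjoint supports, and $Ns^n\mu^p<1$. So the first series converges uniformly and in $W^{1,p}$, and the second converges in $L^1$. In particular, $\diver\sigma=0$ in the sense of distributions. Both sums are locally finite off $K$. On $Q_I\setminus\bigcup_iQ_{Ii}$, with $\abs I=k$, the distance $\delta$ is comparable to $s^k$, and the sums telescope to
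\[
Du=\mu^kD\phi\circ\Psi_I^{-1},\qquad\sigma=\mu^{(p-1)k}\,Y\circ\Psi_I^{-1}.
\]
Consequently, in $Q\setminus K$,
\begin{equation}\label{est}
\begin{gathered}
C^{-1}t\le\abs{Du}\le Ct,\qquad\delta\abs{D^2u}\le Ct,\\
\abs\sigma+\delta\abs{D\sigma}\le Ct^{p-1},\qquad\sigma\cdot Du\ge C^{-1}t^p .
\end{gathered}
\end{equation}

The definition of $u$ gives $u\circ\Psi_i=x_i\cdot e_1+au$ in $Q$. Hence $\max_K\abs u\le\frac12+a\max_K\abs u$, so $\abs u\le\frac23$ on $K$, while $u(\pm e_1)=\pm1$. For $x_0\in K\cap Q_I$ with $\abs I=k$, it follows that
\[
\pm\big(u(\Psi_I(\pm e_1))-u(x_0)\big)\ge\tfrac13a^k,\qquad\abs{\Psi_I(\pm e_1)-x_0}\le Cs^k .
\]
As $a>s$, no Lipschitz function touches $u$ from above or from below at a point of $K$.

\emph{The flux.} Let $\nu$ be the probability measure on $K$ with $\nu(Q_I)=N^{-\abs I}$. It satisfies $\nu(B_r(x))\le Cr^d$. Let $Z$ be the gradient of its Newtonian potential, normalized so that $\diver Z=\nu$. Then $Z$ is smooth off $K$. Since $d<n-1$,
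\[
\abs Z+\delta\abs{DZ}\le C\delta^{d+1-n}=Ct^{p-1}.
\]
For a large constant $\kappa$, put
\[
\tau=\kappa\sigma+Z-\abs{Du}^{p-2}Du,\qquad E=\tau\cdot Du,\qquad\ell=\tau/E .
\]
By \eqref{est}, $E$ is comparable to $t^p$, $\delta\abs{DE}\le Ct^p$, and $\abs\ell+\delta\abs{D\ell}\le C/t$.

\emph{The field.} Off $K$, consider the symmetric matrix
\[
H=\ell\otimes\ell+\abs{Du}^{-2}I-\abs{Du}^{-4}Du\otimes Du
\]
and set $\norm\xi_x=(H(x)\xi\cdot\xi)^{1/2}$. Since $\ell\cdot Du=1$, we have $H\,Du=\ell$ and $\norm{Du}_x=1$. If $\xi=\theta Du+\xi'$ with $\xi'\perp Du$, then
\[
\norm\xi_x^2=(\theta+\ell\cdot\xi')^2+\abs{\xi'}^2/\abs{Du}^2 .
\]
Hence $\norm\xi_x$ is comparable to $\abs\xi/t$. Also $\delta\abs{DH}\le Ct^{-2}$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Define
\[
A=\abs\xi^{p-2}\xi+A',\qquad A'(x,\xi)=E(x)\,\chi(\norm\xi_x)\,\frac{H(x)\xi}{\norm\xi_x},
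\]
with $A'=0$ for $x\in K$.

The field $A'$ vanishes unless $t\le C\abs\xi$, and $t\to\infty$ at $K$. So $A'$ is $C^\infty$ in $Q\times\R^n$ and vanishes for small $\xi$. It is the $\xi$-gradient of the convex function $E\int_0^{\norm\xi_x}\chi$, so $D_\xi A'$ is symmetric and non-negative. On the support of $A'$,
\[
\abs{D_\xi A'}\le\frac{Ct^{p-1}}{\abs\xi}\le C\abs\xi^{p-2},\qquad
\abs{D_xA'}\le\frac{Ct^{p-1}}\delta=Ct^{p-1+\frac1{1-\gamma}}\le C\abs\xi^m .
\]
Thus \eqref{E1} and \eqref{E2} hold.

Off $K$ we have $A(x,Du)=\abs{Du}^{p-2}Du+E\ell=\kappa\sigma+Z$. So there $u$ is a classical solution with non-vanishing gradient. On $K$ there is nothing to test, and hence $u$ is a viscosity solution. But $-\diver A(x,Du)=-\nu$ in the sense of distributions, so $u$ is not a weak supersolution.
\end{proof}

\begin{remark}
The function $u$ is a viscosity solution also in the sense of \cite{jj} and, for $p\ge2$, in the standard sense. By Proposition \ref{easy}, the weak solution with the same boundary values is a second viscosity solution in the sense of Definition \ref{visc}. So uniqueness for the Dirichlet problem fails as well.
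\end{remark}

\appendix

\section{Infimal convolutions}\label{sec:infconv}

We use the notation of Section \ref{sec:natural}. In particular, $u$ is lower semicontinuous, $\abs u\le M$ in $\overline V$, and $q>1+1/\alpha\ge2$. The first lemma is standard, cf.\ \cite{jj}.

\begin{lemma}\label{infprop}
The functions \eqref{infconv} are Lipschitz and semiconcave in $U$, satisfy $\abs{u_\eps}\le M$, and increase to $u$ as $\eps\to0$. Let $\eps$ be small, let $\xi=Du_\eps(x)$ exist, and let $y$ be a minimizing point for $x$. Then
\[
y=x-\eps h(\xi)\in V,\qquad u(y)=u_\eps(x)-\tfrac\eps q\abs\xi^{1+\beta},\qquad\eps\abs\xi^{1+\beta}\le2Mq .
\]
If also $X=D^2u_\eps(x)$ exists, then \eqref{hess} holds and $(\xi,X)\in J^{2,-}u(y)$.
\end{lemma}

\begin{proof}
The function $u_\eps$ is a minimum of functions with uniformly bounded $C^2$ norms, so it is Lipschitz and semiconcave. We have $-M\le u_\eps\le u$, and hence $\abs{x-y}^q\le2Mq\eps^{q-1}$. This and lower semicontinuity give the convergence, and they show that $y\in V$ for small $\eps$. The function $u(y)+\abs{\,\cdot-y}^q/(q\eps^{q-1})$ touches $u_\eps$ from above at $x$. Therefore
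\[
\xi=\eps^{1-q}\abs{x-y}^{q-2}(x-y),\qquad X\le(q-1)\eps^{1-q}\abs{x-y}^{q-2}I ,
\]
which yields the three relations and \eqref{hess}. Finally, $u(y+\zeta)-u(y)\ge u_\eps(x+\zeta)-u_\eps(x)$ for small $\zeta$, and this gives the inclusion.
\end{proof}

The next lemma reconciles the two ways of treating $\xi=0$. For the $p$-Laplacian, compare \cite{ar}.

\begin{lemma}\label{flat}
Let $u$ be a viscosity supersolution. If $x_0\in V$ and $u(y)\ge u(x_0)-C\abs{y-x_0}^q$ near $x_0$, then $f(x_0,u(x_0),0)\le0$.
\end{lemma}

\begin{proof}
After increasing $C$, the function $u+C\abs{\,\cdot-x_0}^q$ has a strict minimum at $x_0$ in a closed ball. Let $y_\zeta$ minimize $u+C\abs{\,\cdot-\zeta}^q$ in this ball. Then $y_\zeta\to x_0$ and $u(y_\zeta)\to u(x_0)$ as $\zeta\to x_0$.

If $y_\zeta=\zeta$ for all $\zeta$ near $x_0$, then $\abs{u(y)-u(\zeta)}\le C\abs{y-\zeta}^q$ for all $y$ and $\zeta$ near $x_0$. So $u$ is constant there, and Definition \ref{visc}(b) applies. Otherwise $r=\abs{y_\zeta-\zeta}>0$ along a sequence $\zeta\to x_0$. Definition \ref{visc}(a) and (A3) then give
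\[
f\le-\tr G+C'r^{(q-1)\alpha-1}
\]
at $(y_\zeta,u(y_\zeta),\xi)$, where $\abs\xi=Cqr^{q-1}$. The right-hand side tends to zero.
\end{proof}

\begin{lemma}\label{gradconv}
Let $u\in W^{1,1}_\loc(U)$. Suppose that for a.e.\ $x\in U$ there is $L$ such that
\begin{equation}\label{cone}
u(y)\ge u(x)-L\abs{x-y}\qquad\text{for all }y\in\overline V .
\end{equation}
Then $Du_\eps\to Du$ a.e.\ in $U$ along any sequence $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $L\in\mathbb N$. The function $w(x)=\min_{y\in\overline V}(u(y)+L\abs{x-y})$ is Lipschitz and $w\le u$, with equality exactly on the set $E$ where \eqref{cone} holds. Almost every $x\in E$ is a density point of $E$ at which $w$ is differentiable, $Dw(x)=Du(x)=:\xi$, and all the $u_\eps$ in the sequence are differentiable. At such a point,
\[
u(y)\ge u(x)+\xi\cdot(y-x)+o(\abs{y-x}),
\]
with equality for $y\in E$. Let $x-\eps\zeta_\eps$ be the minimizing point for $u_\eps(x)$. By \eqref{cone}, $\abs{\zeta_\eps}^{q-1}\le qL$. With $J(\zeta)=\abs\zeta^q/q-\xi\cdot\zeta$, we thus have
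\[
u_\eps(x)\ge u(x)+\eps J(\zeta_\eps)+o(\eps).
\]
On the other hand, $E$ contains points within distance $o(\eps)$ of $x-\eps h(\xi)$, and so
\[
u_\eps(x)\le u(x)+\eps J(h(\xi))+o(\eps).
\]
Since $h(\xi)$ is the unique minimizer of $J$, it follows that $h(Du_\eps(x))=\zeta_\eps\to h(\xi)$.
\end{proof}

\section{Growth functions}\label{sec:growth}

The following facts are familiar from the theory of generalized Orlicz spaces \cite{hh}. We work in a ball compactly contained in $\Omega$.

\begin{lemma}\label{phi}
Let $s,t\ge0$. A growth function has the following properties.
\begin{enumerate}
\item[(i)] $(1+t)^p\le\Phi(x,t)\le C(1+t)^P$, and $\Phi(x,\lambda t)\le\lambda^P\Phi(x,t)$ for $\lambda\ge1$.
\item[(ii)] $\Phi(x,t)\le e^{CL}\Phi(y,t)$ if $\abs{x-y}(1+t)\le L$.
\item[(iii)] $s\,\Phi(x,t)/(1+t)\le\theta\,\Phi(x,t)+\theta^{1-P}\Phi(x,s)$ for $0<\theta\le1$.
\item[(iv)] $t\le\tau+2\tau\,\Phi(x,t)/\Phi(x,\tau)$ for $\tau\ge1$.
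\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\Phi/(1+t)^p$ is non-decreasing in $t$, $\Phi/(1+t)^P$ is non-increasing in $t$, and $\abs{D_x\log\Phi}\le C(1+t)$. This gives (i), (ii) and (iv). Claim (iii) is clear if $s\le\theta(1+t)$. Otherwise $1+t\le(1+s)/\theta$, and hence $\Phi(x,t)/(1+t)\le\theta^{1-P}\Phi(x,s)/(1+s)$.
\end{proof}

\begin{lemma}\label{molli}
Assume \eqref{G1}. Let $u,w\in W^{1,1}_\loc$ be bounded, with $\Phi(x,\abs{Du})$ and $\Phi(x,\abs{Dw})$ locally integrable. Let $w_r=\eta_r*w$ be the standard mollifications. Then
\[
\abs{A(x,u,Du)}\,\abs{Dw_r-Dw}\to0\quad\text{in }L^1_\loc .
\]
In particular, if $u$ is a weak supersolution and $w\ge0$ has compact support, then \eqref{weak} holds with $\psi=w$.
\end{lemma}

\begin{proof}
Fix $x$ and put $2\tau=\abs{Dw_r(x)}\le C/r$. Suppose that $\tau\ge1$. Apply Lemma \ref{phi}(iv) at $y\in B_r(x)$ with $t=\abs{Dw(y)}$, and average against the mollifier. By Lemma \ref{phi}(ii),
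\[
2\tau\le\tau+\frac{C\tau}{\Phi(x,\tau)}\,\big(\eta_r*\Phi(\cdot,\abs{Dw})\big)(x).
\]
Thus, whatever the size of $\tau$, we have $\Phi(x,\abs{Dw_r})\le C+C\,\eta_r*\Phi(\cdot,\abs{Dw})$. These functions are locally equi-integrable. By \eqref{G1} and Lemma \ref{phi}(iii), so are the functions $\abs{A(x,u,Du)}\abs{Dw_r}$. Since $Dw_r\to Dw$ a.e., the claim follows from Vitali's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{ar} A. Attouchi and E. Ruosteenoja, \emph{Remarks on regularity for $p$-Laplacian type equations in non-divergence form}, J. Differential Equations 265 (2018), 1922--1961.

\bibitem{bds} A. Kh. Balci, L. Diening and M. Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 180.

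\bibitem{ba} P. Baroni, \emph{Sharp H\"older estimates for $p$-Laplace type equations with measure data}, arXiv:2612.06270.

\bibitem{bd} I. Birindelli and F. Demengel, \emph{Comparison principle and Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci. Toulouse Math. (6) 13 (2004), 261--287.

\bibitem{bmp} L. Boccardo, F. Murat and J.-P. Puel, \emph{Existence of bounded solutions for non linear elliptic unilateral problems}, Ann. Mat. Pura Appl. 152 (1988), 183--196.

\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{db} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{dl} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

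\bibitem{el} A. Eremenko and J. L. Lewis, \emph{Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. 16 (1991), 361--375.

\bibitem{eg} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{frz} Y. Fang, V. D. R\u{a}dulescu and C. Zhang, \emph{Equivalence of weak and viscosity solutions for the nonhomogeneous double phase equation}, Math. Ann. 388 (2024), 2519--2559.

\bibitem{fz} Y. Fang and C. Zhang, \emph{Equivalence between distributional and viscosity solutions for the double-phase equation}, Adv. Calc. Var. 15 (2022), 811--829.

\bibitem{hh} P. Harjulehto and P. H\"ast\"o, \emph{Orlicz spaces and generalized Orlicz spaces}, Lecture Notes in Math. 2236, Springer, 2019.

\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

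\bibitem{i} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem{jj} V. Julin and P. Juutinen, \emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations 37 (2012), 934--946.

\bibitem{jlm} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{jlp} P. Juutinen, T. Lukkari and M. Parviainen, \emph{Equivalence of viscosity and weak solutions for the $p(x)$-Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1471--1487.

\bibitem{k} N. Katzourakis, \emph{Nonsmooth convex functionals and feeble viscosity solutions of singular Euler--Lagrange equations}, Calc. Var. Partial Differential Equations 54 (2015), 275--298.

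\bibitem{mz} J. Mal\'y and W. P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, Amer. Math. Soc., 1997.

\bibitem{mo} M. Medina and P. Ochoa, \emph{On viscosity and weak solutions for non-homogeneous $p$-Laplace equations}, Adv. Nonlinear Anal. 8 (2019), 468--481.

\bibitem{mo2} M. Medina and P. Ochoa, \emph{Equivalence of solutions for non-homogeneous $p(x)$-Laplace equations}, Math. Eng. 5 (2023), no. 2, 1--19.

\bibitem{se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{si} J. Siltakoski, \emph{Equivalence of viscosity and weak solutions for the normalized $p(x)$-Laplacian}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 95.

\bibitem{t} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

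\end{thebibliography}

\end{document}
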